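\documentclass[authoryear,12pt,onecolumn,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MPW}{\mathrm{MPW}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\axiom}[2]{\par\smallskip\noindent\textbf{#1.}\ #2\par\smallskip}

\begin{document}
\begin{frontmatter}
\title{Zero-sum games, random partitions, and the potential for games with
externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Casajus, Funaki, and Huettner (2024) characterize the MPW solution for games
with externalities by assuming that its potential is the expected accumulated
worth of a random partition. We show that this assumption can be derived. A
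path independent restriction operator induces the MPW solution if and only if
its potential is constant on zero-sum games and null players receive nothing.
No linearity, continuity, or auxiliary axiom is needed. The null player
property can be replaced by the requirement that games without externalities
keep their usual subgames. We also determine all random partitions that give
rise to a potential, which settles a question of these authors on positivity.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\citet{HM89} attach to every game with transferable utility (\emph{TU game})
a number, its potential, whose decrease upon a player's departure is that
player's Shapley payoff. \citet{C14} reads this number as an expectation:
split the players at random according to the Ewens distribution and add up the
worths of the blocks. For games with externalities (\emph{TUX games};
\citealp{TL63}), one must first say what a departure does to the game.
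\citet{DEK10} do so by means of restriction operators, and they associate a
potential and a solution with each path independent operator.

The closest work to ours is \citet{CFH24}, henceforth CFH. They assume that the
potential of a path independent operator is the expected accumulated worth of a
fixed random partition, that this random partition reproduces the potential of
TU games, and that the operator preserves null games. Their main theorem says
that the null player property or monotonicity then leads to one operator,
$r^\star$, and to the MPW solution of \citet{MPW07}. They leave two questions
open. Does a suitable operator exist when some partitions have probability
zero? And how must the expectation formula be changed to accommodate nonlinear
solutions?

In this paper, we remove all three assumptions from the characterization of the
MPW solution. The first is the substantial one, since it supplies linearity and
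the probabilistic structure. In their place, we only ask that the potential
take the same value on all \emph{zero-sum games}, in which the worths of the
blocks of every partition add up to zero. Together with the null player
property, this condition is necessary and sufficient for the MPW solution
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Together with the
requirement that TU games keep their usual subgames, it characterizes $r^\star$
without any axiom on payoffs (Theorem~\ref{thm:ext}). No assumption in these
two characterizations can be dropped.

We also classify the potentials that are expected accumulated worths
(Theorem~\ref{thm:class}). Even if the probabilities are allowed to vary with
the game, they turn out not to. A random partition occurs if and only if it
gives probability $1/n$ to the grand coalition and its support is closed under
the deletion of players. This answers the first question. It also shows,
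together with Theorem~\ref{thm:main}, that the natural nonlinear versions of
the expectation formula cannot work.

Section~2 fixes notation and states the earlier results. Section~3 presents
ours. Section~4 discusses the independence of the assumptions, nonlinear
solutions, and related characterizations, and Section~5 concludes. Proofs are
deferred to the appendix.

\section{Preliminaries}

\subsection{TU games and random partitions}

The \textbf{universe of players} $\UU$ may be finite or infinite. Player sets
$N\subseteq\UU$ are always finite, and $n,s,b$ stand for the sizes of $N,S,B$.
We write $N\setminus i$ and $S\cup i$ without braces. For $1\le s\le n$, put
\[
\kappa_{n,s}:=\frac{(s-1)!\,(n-s)!}{n!}.
\]
A \textbf{TU game} on $N$ is a map $v:2^N\to\mathbb R$ with $v(\emptyset)=0$,
and $v_{-i}$ is its restriction to subsets of $N\setminus i$. Its
\textbf{potential} \citep{HM89} and \textbf{Shapley value} \citep{S53} are
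\begin{equation}\label{eq:potsh}
\Pot(v)=\sum_{S\ne\emptyset}\kappa_{n,s}v(S),\qquad
\Sh_i(v)=\sum_{S\ni i}\kappa_{n,s}v(S)
-\sum_{\emptyset\ne S\not\ni i}\frac{s}{n-s}\,\kappa_{n,s}v(S).
\end{equation}

Let $\Pi(N)$ be the set of partitions of $N$. Deleting player $i$ from
$\pi\in\Pi(N)$ gives $\pi_{-i}\in\Pi(N\setminus i)$. Conversely, for
$\sigma\in\Pi(N\setminus i)$ and $B\in\sigma\cup\{\emptyset\}$, the partition
$\sigma_{+i\leadsto B}\in\Pi(N)$ places $i$ in the block $B$, or in a new block
if $B=\emptyset$.

A \textbf{random partition} $p$ specifies a probability distribution $p_N$ on
$\Pi(N)$ for every $N$. It is \textbf{positive} if all $p_N(\pi)$ are positive,
\textbf{anonymous} if $p_N(\pi)$ depends only on the list of block sizes of
$\pi$, and \textbf{consistent} if $p_{N\setminus i}$ is always the image of
$p_N$ under $\pi\mapsto\pi_{-i}$. The \textbf{Ewens distribution} with
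parameter one \citep{E72}, $p^\star_N(\pi):=\prod_{B\in\pi}(b-1)!/n!$, has all
three properties. It obeys the Chinese restaurant recursion
\begin{equation}\label{eq:crp}
p^\star_N(\sigma_{+i\leadsto\emptyset})=\frac1n\,p^\star_{N\setminus i}(\sigma),
\qquad
p^\star_N(\sigma_{+i\leadsto B})=\frac bn\,p^\star_{N\setminus i}(\sigma)
\quad\text{for }B\in\sigma .
\end{equation}
By \eqref{eq:potsh}, the expected sum of the worths of the blocks equals the
potential of every TU game exactly when $p$ has the following property, which
$p^\star$ does.

\axiom{Potential generating, GEN}{$\sum_{\pi\ni S}p_N(\pi)=\kappa_{n,s}$
whenever $\emptyset\ne S\subseteq N$.}

\subsection{Games with externalities and restriction operators}

A \textbf{TUX game} $w$ on $N$ assigns a worth $w(S;\pi)\in\mathbb R$ to each
block $S$ of each $\pi\in\Pi(N)$. (CFH write $w(S,\pi\setminus\{S\})$.) We
abbreviate $w(N;\{N\})$ by $w(N)$ and denote the null game by $\zero^N$. TU
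games are identified with the TUX games whose worths do not depend on $\pi$.
The \textbf{accumulated worth} of $\pi$ and its expectation are
\[
A_w(\pi):=\sum_{S\in\pi}w(S;\pi),\qquad
\E_p(w):=\sum_{\pi\in\Pi(N)}p_N(\pi)A_w(\pi).
\]

For $i\in N$ and $S\in\sigma\in\Pi(N\setminus i)$, the ways of returning player
$i$ to $\sigma$ without changing $S$ form the set
\[
X_i(S;\sigma):=\{\sigma_{+i\leadsto B}: B\in\sigma\cup\{\emptyset\},\ B\ne S\}.
\]
For fixed $i$ and $S$, these sets are disjoint and cover the partitions of $N$
that have $S$ as a block. The \textbf{marginal contributions} of $i$ are the
numbers $w(\{i\};\sigma_{+i\leadsto\emptyset})$ and
$w(S\cup i;\sigma_{+i\leadsto S})-w(S;\pi)$, where $\pi\in X_i(S;\sigma)$. If
they all vanish, $i$ is a \textbf{null player}. A \textbf{solution} $\varphi$
assigns payoffs $\varphi(w)\in\mathbb R^N$ to each game $w$ on each $N$.

\axiom{Null player, NP}{If $i$ is a null player in $w$, then $\varphi_i(w)=0$.}

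\axiom{Monotonicity, M}{If $w$ and $z$ are games on $N$ and each marginal
contribution of $i$ in $w$ is at least the corresponding one in $z$, then
$\varphi_i(w)\ge\varphi_i(z)$.}

The \textbf{MPW solution} is $\MPW(w):=\Sh(\bar v_w)$, where
\begin{equation}\label{eq:avg}
\bar v_w(S):=\sum_{\pi\ni S}p^\star_{N\setminus S}(\pi\setminus\{S\})\,w(S;\pi)
=\frac1{\kappa_{n,s}}\sum_{\pi\ni S}p^\star_N(\pi)\,w(S;\pi).
\end{equation}
It satisfies \textbf{NP} and \textbf{M} \citep{MPW07}. Note that
$\Pot(\bar v_w)=\E_{p^\star}(w)$.

A \textbf{restriction operator} $r$ assigns to each game $w$ on $N$ and each
$i\in N$ a game $w^r_{-i}$ on $N\setminus i$. By definition, it satisfies the
first of the following three properties. It need not be linear or continuous.

\axiom{Restriction, RES}{$w^r_{-i}(S;\sigma)$ depends on $w$ only through the
worths $w(S;\pi)$ with $\pi\in X_i(S;\sigma)$.}

\axiom{Path independence, PI}{$(w^r_{-i})^r_{-j}=(w^r_{-j})^r_{-i}$ for all $w$
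and $i\ne j$.}

\axiom{Preservation of null games, PNG}{$(\zero^N)^r_{-i}=\zero^{N\setminus i}$
for all $N$ and $i\in N$.}

The \textbf{$r$-potential} is defined recursively by
$\Pot^r(\zero^\emptyset)=0$ and
\begin{equation}\label{eq:rec}
\sum_{i\in N}\bigl[\Pot^r(w)-\Pot^r(w^r_{-i})\bigr]=w(N).
\end{equation}
The \textbf{$r$-Shapley value} is $\Sh^r_i(w):=\Pot^r(w)-\Pot^r(w^r_{-i})$.
Under \textbf{PI}, any set $T$ of players can be removed, giving $w^r_{-T}$.
The \textbf{auxiliary game} is then the TU game
$v^r_w(S):=w^r_{-(N\setminus S)}(S)$.

\begin{theorem}[\citealp{DEK10}]\label{thm:dek}
If the restriction operator $r$ is path independent, then
$\Pot^r(w)=\Pot(v^r_w)$ and $\Sh^r(w)=\Sh(v^r_w)$ for all games $w$.
\end{theorem}

For positive $p$, CFH introduce the operator $r^p$ given by
\begin{equation}\label{eq:rp}
w^{r^p}_{-i}(S;\sigma):=\frac n{n-s}\sum_{\pi\in X_i(S;\sigma)}
\frac{p_N(\pi)}{p_{N\setminus i}(\sigma)}\,w(S;\pi).
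\end{equation}
The operator $r^\star:=r^{p^\star}$ gives weight $1/(n-s)$ to
$\sigma_{+i\leadsto\emptyset}$ and weight $b/(n-s)$ to $\sigma_{+i\leadsto B}$
for $B\in\sigma\setminus\{S\}$. These weights sum to one. The next theorem is
quoted for comparison only.

\begin{theorem}[CFH, Theorems 7 and 14]\label{thm:cfh}
Let $\UU$ be finite and let $p$ satisfy \textbf{GEN}.

(i) If $p$ is positive, then $r^p$ is the only restriction operator $r$ with
\textbf{PI}, \textbf{PNG}, and $\Pot^r=\E_p$.

(ii) If $r$ satisfies \textbf{PI}, \textbf{PNG}, and $\Pot^r=\E_p$, and if
$\Sh^r$ satisfies \textbf{NP} or \textbf{M}, then $p=p^\star$, $r=r^\star$, and
$\Sh^r=\MPW$.
\end{theorem}

\section{Results}

We first extend part (i) of Theorem~\ref{thm:cfh} to all random partitions,
including those that vary with the game, and examine the role of positivity. We
then strengthen part (ii).

\subsection{The potentials that are expected accumulated worths}

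Suppose that each game may come with its own distribution over partitions. The
potential is an expected accumulated worth in this broad sense exactly when the
following holds.

\axiom{Betweenness, BET}{$\min_\pi A_w(\pi)\le\Pot^r(w)\le\max_\pi A_w(\pi)$
for all games $w$.}

Call a random partition $p$ \textbf{realizable} if $\Pot^r=\E_p$ for some path
independent restriction operator $r$. Realizability is governed by a condition
on supports.

\axiom{Hereditary support, HER}{If $p_N(\pi)>0$, then
$p_{N\setminus i}(\pi_{-i})>0$ for all $i\in N$.}

Given any $p$ and any restriction operator $\rho$, let $r^{p,\rho}$ be the
restriction operator that computes the worth at $(S;\sigma)$ by formula
\eqref{eq:rp} if $p_{N\setminus i}(\sigma)>0$, and as $w^\rho_{-i}(S;\sigma)$
otherwise.

\begin{theorem}\label{thm:class}
(i) If a path independent restriction operator $r$ satisfies betweenness
(\textbf{BET}), then $\Pot^r=\E_p$ for a unique random partition $p$, which
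does not depend on the game.

(ii) A random partition $p$ is realizable if and only if it has hereditary
support (\textbf{HER}) and $p_N(\{N\})=1/n$ for all $N\ne\emptyset$.

(iii) Let $p$ be realizable. The restriction operators with \textbf{PI},
\textbf{PNG}, and potential $\E_p$ are precisely the operators $r^{p,\rho}$,
where $\rho$ satisfies \textbf{PI} and \textbf{PNG}. They all have the
auxiliary games
\begin{equation}\label{eq:aux}
v^r_w(S)=\frac1{\kappa_{n,s}}\sum_{\pi\ni S}p_N(\pi)\,w(S;\pi),
\end{equation}
and hence the same $r$-Shapley value. There is exactly one such operator if and
only if $p_N$ is positive for all $N\ne\UU$.
\end{theorem}

In particular, $r^\star$ is path independent and $v^{r^\star}_w=\bar v_w$, as
CFH found.

\subsection{When positivity is necessary}

At the end of their Section~3.3, CFH ask whether operators as in
Theorem~\ref{thm:cfh}(i) exist if $p$ satisfies \textbf{GEN} but is not
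positive, and $|\UU|>4$. Since \textbf{GEN} gives $p_N(\{N\})=1/n$, the answer
is that they exist exactly under \textbf{HER}. Both cases occur.

\begin{proposition}\label{pro:both}
Let $|\UU|\ge5$. Among the random partitions that satisfy \textbf{GEN} and fail
to be positive on some four-player set, some are realizable and some are not.
\end{proposition}

For anonymous random partitions, the picture is different. Write
$H_u:=\sum_{k=1}^u1/k$.

\begin{theorem}\label{thm:anon}
(i) Let $p$ be anonymous and realizable and satisfy \textbf{GEN}. If $\UU$ is
infinite, then $p$ is positive. If $|\UU|=u$ is finite, then $p_N$ is positive
whenever $n<H_u+1$.

(ii) Let $|\UU|=u\ge8$ be finite and $L:=\lceil\ln u\rceil$. There is an
anonymous and realizable $p$ with \textbf{GEN} such that $p_N$ is not positive
whenever $n>L+3\log_2L+4$.
\end{theorem}

Thus, in a universe of $u$ players, positivity is forced on player sets of size
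up to $\ln u+O(\ln\ln u)$ and no further.

\subsection{Zero-sum games and the null player property single out the MPW
solution}

A game $w$ is \textbf{zero-sum} if $A_w(\pi)=0$ for all $\pi\in\Pi(N)$. In such
a game, coalition formation can move worth between coalitions but cannot create
any. We ask that the potential not distinguish it from the null game.

\axiom{Zero-sum neutrality, ZS}{$\Pot^r(w)=\Pot^r(\zero^N)$ for all $N$ and all
zero-sum games $w$ on $N$.}

This holds if $\Pot^r=\E_p$. It also holds if the potential is an arbitrary
function of the accumulated worths $(A_w(\pi))_{\pi\in\Pi(N)}$, such as a
maximum, a quantile, or a certainty equivalent. To treat \textbf{NP} and
\textbf{M} together, we use a property implied by each of them.

\axiom{Weak null player, WNP}{If $i$ is a null player in a game $w$ on $N$, then
$\varphi_i(w)=\varphi_i(\zero^N)$.}

The following theorem is our main result.

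\begin{theorem}\label{thm:main}
For a path independent restriction operator $r$, the following are equivalent:

(i) $r$ is zero-sum neutral (\textbf{ZS}) and $\Sh^r$ satisfies the weak null
player property (\textbf{WNP}).

(ii) $r$ is zero-sum neutral (\textbf{ZS}) and $\Sh^r$ is monotonic
(\textbf{M}).

(iii) $w^r_{-i}=w^{r^\star}_{-i}+(\zero^N)^r_{-i}$ for all games $w$ on all $N$
and all $i\in N$.

\noindent In this case, for all games $w$ on $N$,
\begin{equation}\label{eq:main}
\Pot^r(w)=\E_{p^\star}(w)+\Pot^r(\zero^N),\qquad
\Sh^r(w)=\MPW(w)+\Sh^r(\zero^N).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $r$ be a path independent restriction operator.

(i) $\Sh^r=\MPW$ if and only if $r$ satisfies \textbf{ZS} and $\Sh^r$ satisfies
\textbf{NP}.

(ii) $r=r^\star$ if and only if $r$ satisfies \textbf{ZS} and \textbf{PNG} and
$\Sh^r$ satisfies \textbf{NP} or \textbf{M}.

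(iii) If $\Pot^r=\E_p$ for some random partition $p$ and $\Sh^r$ satisfies
\textbf{NP} or \textbf{M}, then $p=p^\star$.
\end{corollary}

Part (iii) shows that neither \textbf{GEN} nor \textbf{PNG} is needed to
identify $p^\star$ in Theorem~\ref{thm:cfh}(ii). Parts (i) and (ii) dispense
with the random partition itself.

\begin{remark}
The characterization of the solution holds for each player set separately and
does not need subgames. Let each $v_w(S)$ be an arbitrary function of the worths
$w(S;\cdot)$, with $v_w(N)=w(N)$. If $\Pot(v_w)$ is constant on zero-sum games
and $w\mapsto\Sh(v_w)$ satisfies \textbf{NP}, then $\Sh(v_w)=\MPW(w)$. See
Lemma~\ref{lem:null}.
\end{remark}

\subsection{Only one zero-sum neutral operator extends the usual subgames}

When there are no externalities, one would like a restriction operator to
return the usual subgame.

\axiom{Extension, EXT}{$v^r_{-i}=v_{-i}$ for all TU games $v$ on all $N$ and all
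$i\in N$.}

\begin{theorem}\label{thm:ext}
The operator $r^\star$ is the only restriction operator that is path
independent (\textbf{PI}), is zero-sum neutral (\textbf{ZS}), and extends the
usual subgames (\textbf{EXT}).
\end{theorem}

CFH invoke \textbf{EXT} to motivate formula \eqref{eq:rp}, but they do not
impose it. Theorem~\ref{thm:ext} shows that among their operators $r^p$, only
$r^\star$ actually has this property.

\section{Discussion}

\subsection{No assumption can be dropped}

Recursion \eqref{eq:rec} defines $\Pot^r$ and $\Sh^r$ even if \textbf{PI} or
\textbf{RES} fails. The following examples show that every assumption is needed
in Corollary~\ref{cor:main}(i) and Theorem~\ref{thm:ext}, and that
\textbf{PNG} is needed in Corollary~\ref{cor:main}(ii).

\begin{proposition}\label{pro:indep}
Let $|\UU|\ge4$. For each of the following lists, some operator $r$ has the
listed properties and $\Sh^r\ne\MPW$. Here \textbf{NP} and \textbf{M} refer to
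$\Sh^r$.

(i) \textbf{RES}, \textbf{PI}, \textbf{EXT}, \textbf{NP}, and
$\Pot^r(w)\le\max_\pi A_w(\pi)$ for all $w$.

(ii) \textbf{RES}, \textbf{PI}, \textbf{PNG}, and \textbf{ZS}.

(iii) \textbf{RES}, \textbf{EXT}, \textbf{NP}, and $\Pot^r=\E_p$ for some
$p\ne p^\star$.

(iv) \textbf{PI}, \textbf{EXT}, \textbf{NP}, and $\Pot^r=\E_{p^\star}$.

(v) \textbf{RES}, \textbf{PI}, \textbf{M}, and $\Pot^r=\E_{p^\star}$.

\noindent Moreover, some path independent restriction operator $r\ne r^\star$
has $\Pot^r=\E_{p^\star}$ and $\Sh^r=\MPW$.
\end{proposition}

\subsection{Nonlinear solutions}

Nonlinear extensions of the Shapley value appear in \citet{CS08} and
\citet{DEK10}, and CFH ask how the expectation formula could cover them. Two
modifications suggest themselves. One is to let the probabilities depend on the
game. By Theorem~\ref{thm:class}(i), this yields no new potential. The other is
to replace the expectation by a nonlinear function of the accumulated worths.
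By Corollary~\ref{cor:main}(i), the null player property then brings us back to
the MPW solution.

A nonlinear solution with the null player property must therefore evaluate
coalitions \emph{before} their worths are added, as the formula
$\Pot^r(w)=\sum_S\kappa_{n,s}v^r_w(S)$ does. The operator in
Proposition~\ref{pro:indep}(i), for instance, has
$v^r_w(S)=\min_\pi w(S;\pi)$. Different coalitions then anticipate different
partitions, and a zero-sum game can have a negative potential. In this respect,
\textbf{ZS} resembles the no-betting conditions that characterize common priors
\citep{M94,S98}, although here the evaluations are not assumed to be
expectations.

\subsection{Other characterizations of the MPW solution}

The MPW solution goes back to \citet{F96}. \citet{MPW07} characterize it using
linearity. \citet{F04} avoids linearity by means of an axiom on averaged
marginal contributions. \citet{SMW18} and \citet{SM20} start from a stochastic
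process of coalition formation. More recently, \citet{CFH25} characterized the
solution by balanced contributions and by consistency, taking $r^\star$ as the
notion of a subgame. In Corollary~\ref{cor:main}(i) and Theorem~\ref{thm:ext},
no weights, process, or particular subgames enter the axioms. The latter result
thus also supports the choice of subgames in that work.

\section{Conclusion}

Once subgames are path independent, zero-sum neutrality and the null player
property suffice to make the potential linear, to make it an expectation, and
to identify the Ewens distribution. The same is true with the extension
property in place of the null player property. Without either, the expected
accumulated worths that occur as potentials are described completely by
Theorem~\ref{thm:class}. We have not determined whether the term of order
$\ln\ln u$ in Theorem~\ref{thm:anon} can be removed. Our proofs also use the
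full space of games, and subclasses such as superadditive games would need
further arguments.

\appendix

\section{Additional notation}

For $S\in\pi\in\Pi(N)$, the \textbf{Dirac game} $\delta_{S,\pi}$ has worth $1$
at $(S;\pi)$ and $0$ elsewhere. Fix $N\ne\emptyset$. A map $w\mapsto v_w$ from
TUX games to TU games on $N$ is \textbf{local} if $v_w(N)=w(N)$ and each
$v_w(S)$ depends only on the worths $w(S;\cdot)$. Write $v_{\zero}$ for the
image of $\zero^N$. For a local map and $S\ne\emptyset$, define
\[
G_S(w):=\kappa_{n,s}\bigl(v_w(S)-v_{\zero}(S)\bigr),\qquad
g_{S,\pi}(t):=G_S(t\,\delta_{S,\pi})\quad(t\in\mathbb R).
\]
Then $g_{S,\pi}(0)=0$, $g_{N,\{N\}}(t)=t/n$, and
\begin{equation}\label{eq:sumG}
\Pot(v_w)-\Pot(v_{\zero})=\sum_{S\ne\emptyset}G_S(w).
\end{equation}
A partition $\pi$ is \textbf{regular} if all $g_{S,\pi}$, $S\in\pi$, equal one
and the same additive function, which we then call $a_\pi$.

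If $r$ is a path independent restriction operator, then $w\mapsto v^r_w$ is
local, by repeated use of \textbf{RES}. Moreover, removing $i$ first shows that
\begin{equation}\label{eq:down}
v^r_w(S)=v^r_{w^r_{-i}}(S)\qquad\text{for }S\subseteq N\setminus i .
\end{equation}
We often use the identity $\kappa_{n,s}=\frac{n-s}{n}\kappa_{n-1,s}$ for $s<n$.

\section{Proofs}

\subsection{Three lemmas}

The first lemma uses standard devices from the theory of functional equations,
namely mixed differences and Pexider's equation \citep[see][]{A66}.

\begin{lemma}\label{lem:sep}
Let $w\mapsto v_w$ be local, and let $\Pot(v_w)$ be constant on zero-sum games.

(i) $G_S(w)=\sum_{\pi\ni S}g_{S,\pi}(w(S;\pi))$ for all $S\ne\emptyset$ and all
$w$.

(ii) Every partition with one block or at least three blocks is regular. A
partition $\pi=\{S,T\}$ with two blocks is regular as soon as $g_{S,\pi}$ is
additive.
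\end{lemma}

\noindent\textbf{Proof.} By \eqref{eq:sumG}, $\sum_RG_R(z)=0$ for every zero-sum
game $z$.

(i) If only one partition has the block $S$, the claim is locality. Otherwise
$S\ne N$. Take distinct partitions $\pi,\pi'$ with the block $S$. Each has a
block that the other lacks, say $T\in\pi\setminus\pi'$ and
$T'\in\pi'\setminus\pi$. Then $S,T,T'$ are distinct. For $t,t'\in\mathbb R$,
the games
\[
d:=t(\delta_{S,\pi}-\delta_{T,\pi}),\qquad
d':=t'(\delta_{S,\pi'}-\delta_{T',\pi'})
\]
are zero-sum. Hence, for every zero-sum game $z$,
\[
\sum_R\bigl[G_R(z+d+d')-G_R(z+d)-G_R(z+d')+G_R(z)\bigr]=0 .
\]
If $R\ne S$, at least one of $d,d'$ leaves the worths of $R$ unchanged, so the
bracket for $R$ vanishes. Therefore, the bracket for $S$ vanishes as well. The
worths $z(S;\cdot)$ are arbitrary, because every partition with the block $S$
has another block whose worth can offset them. So the change in $G_S$ caused by
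changing the worth at $(S;\pi)$ is unaffected by a change at any other
$(S;\pi')$. Starting from $\zero^N$ and changing one worth at a time gives (i).

(ii) The case $\pi=\{N\}$ is clear. A zero-sum game supported on $\pi$ shows
that $\sum_{S\in\pi}g_{S,\pi}(t_S)=0$ whenever $\sum_{S\in\pi}t_S=0$. In
particular, $g_{S,\pi}(t)=-g_{T,\pi}(-t)$ for distinct $S,T\in\pi$. Since
additive functions are odd, this proves the claim for two blocks. If $\pi$ has a
third block $R$, then $g_{S,\pi}(t)=-g_{R,\pi}(-t)=g_{T,\pi}(t)$. So all the
functions coincide with one odd function $a$, and $a(t)+a(t')+a(-t-t')=0$ shows
that $a$ is additive.\hfill$\square$

\medskip

The test games in the next proof are those used by CFH for their
Proposition~12.

\begin{lemma}\label{lem:null}
In the setting of Lemma~\ref{lem:sep}, suppose that $w\mapsto\Sh(v_w)$ satisfies
\textbf{WNP}. Then $v_w=\bar v_w+v_{\zero}$ for all games $w$ on $N$.
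\end{lemma}

\noindent\textbf{Proof.} Let $i\in N$, $S\in\sigma\in\Pi(N\setminus i)$, and
$t\in\mathbb R$. Player $i$ is null in the game
\[
t\,\delta_{S\cup i,\,\sigma_{+i\leadsto S}}
+t\sum_{\pi\in X_i(S;\sigma)}\delta_{S,\pi}.
\]
By \textbf{WNP}, \eqref{eq:potsh}, and Lemma~\ref{lem:sep}(i),
\begin{equation}\label{eq:np}
g_{S\cup i,\,\sigma_{+i\leadsto S}}(t)
=\frac s{n-s}\sum_{\pi\in X_i(S;\sigma)}g_{S,\pi}(t).
\end{equation}

\emph{All partitions are regular.} We show by downward induction on $s$ that
$g_{S,\{S,N\setminus S\}}$ is additive for $\emptyset\ne S\subsetneq N$. Pick
$i\in N\setminus S$ and put $T:=N\setminus(S\cup i)$. If $T=\emptyset$, then
\eqref{eq:np} with $\sigma=\{S\}$ reads $t/n=(n-1)\,g_{S,\{S,\{i\}\}}(t)$.
Otherwise, \eqref{eq:np} with $\sigma=\{S,T\}$ gives
\[
g_{S,\{S,N\setminus S\}}
=\frac{n-s}s\,g_{S\cup i,\{S\cup i,T\}}-a_{\{S,T,\{i\}\}},
\]
which is additive by the induction hypothesis. Now apply
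Lemma~\ref{lem:sep}(ii).

\emph{Identifying the functions.} Fix $t$ and put $q(\pi):=a_\pi(t)$. For given
$i$ and $\sigma$, let $Z:=\sum_{B\in\sigma\cup\{\emptyset\}}
q(\sigma_{+i\leadsto B})$. Equation \eqref{eq:np} becomes
$(n-s)\,q(\sigma_{+i\leadsto S})=s\,(Z-q(\sigma_{+i\leadsto S}))$. Hence
$q(\sigma_{+i\leadsto S})=sZ/n$ for all $S\in\sigma$. As the block sizes of
$\sigma$ sum to $n-1$, it follows that $q(\sigma_{+i\leadsto\emptyset})=Z/n$.
By \eqref{eq:crp}, the ratio $q/p^\star_N$ is thus unchanged when one player is
moved. Any two partitions are connected by such moves, so the ratio is
constant. At $\{N\}$, it equals $t$. Hence $a_\pi(t)=p^\star_N(\pi)\,t$, and the
claim follows from Lemma~\ref{lem:sep}(i) and \eqref{eq:avg}.\hfill$\square$

\begin{lemma}\label{lem:op}
Let $r$ be a path independent restriction operator and $p$ a random partition
with $\Pot^r(w)-\Pot^r(\zero^N)=\E_p(w)$ for all games $w$ on all $N$. Then
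$p_N(\{N\})=1/n$ for $N\ne\emptyset$, and for all $w$, $i\in N$, and
$S\in\sigma\in\Pi(N\setminus i)$,
\begin{equation}\label{eq:op}
p_{N\setminus i}(\sigma)
\bigl[w^r_{-i}(S;\sigma)-(\zero^N)^r_{-i}(S;\sigma)\bigr]
=\frac n{n-s}\sum_{\pi\in X_i(S;\sigma)}p_N(\pi)\,w(S;\pi).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Apply \eqref{eq:sumG} to the game that keeps the worths
$w(S;\cdot)$ and is zero elsewhere. This gives
\begin{equation}\label{eq:Glin}
\kappa_{n,s}\bigl(v^r_w(S)-v^r_{\zero}(S)\bigr)
=\sum_{\pi\ni S}p_N(\pi)\,w(S;\pi).
\end{equation}
The case $S=N$ yields the first claim. For the second, let $z$ agree with $w$
at $(S;\pi)$ for $\pi\in X_i(S;\sigma)$ and be zero elsewhere. By \textbf{RES},
$z^r_{-i}$ agrees with $w^r_{-i}$ at $(S;\sigma)$ and with $(\zero^N)^r_{-i}$
elsewhere. We compute $v^r_z(S)-v^r_{\zero}(S)$ in two ways. By
\eqref{eq:Glin} on $N$, it equals
$\kappa_{n,s}^{-1}\sum_{\pi\in X_i(S;\sigma)}p_N(\pi)w(S;\pi)$. By
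\eqref{eq:down} and \eqref{eq:Glin} on $N\setminus i$, it equals
$\kappa_{n-1,s}^{-1}$ times the left-hand side of
\eqref{eq:op}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:class}}

(i) By \textbf{BET}, the potential vanishes on zero-sum games. Fix
$N\ne\emptyset$. Lemma~\ref{lem:sep} and \eqref{eq:sumG} give
\[
\Pot^r(w)=\sum_{\pi}\sum_{S\in\pi}g_{S,\pi}(w(S;\pi)).
\]
Let $\pi=\{S,T\}$ have two blocks and let $x,y\in\mathbb R$. Take two games that
agree outside $\pi$, in which every partition has accumulated worth $x+y$, and
whose worths at $(S;\pi)$ and $(T;\pi)$ are $x,y$ and $x+y,0$, respectively. By
\textbf{BET}, both have potential $x+y$. Hence
$g_{S,\pi}(x)+g_{T,\pi}(y)=g_{S,\pi}(x+y)$. Setting $x=0$ shows that
$g_{T,\pi}=g_{S,\pi}$, so this function is additive. All partitions are
therefore regular, and $\Pot^r(w)=\sum_\pi a_\pi(A_w(\pi))$.

For $t\ge0$, \textbf{BET} applied to $t\delta_{S,\pi}$ gives $a_\pi(t)\ge0$. So
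$a_\pi$ is additive and nondecreasing, whence $a_\pi(t)=p_N(\pi)t$ with
$p_N(\pi)\ge0$. A game with $A_w\equiv1$ shows that these numbers sum to one.
They are unique because $\E_p(\delta_{S,\pi})=p_N(\pi)$.

(ii), \emph{necessity.} Lemma~\ref{lem:op} applies and gives $p_N(\{N\})=1/n$.
Let $p_N(\pi)>0$ and $i\in N$. If $\pi=\{N\}$, then $\pi_{-i}$ has probability
$1/(n-1)$, or probability $1$ if $n=1$. Otherwise, $\pi$ has a block $S$
without $i$. For $w=\delta_{S,\pi}$ and $\sigma=\pi_{-i}$, the right-hand side
of \eqref{eq:op} is positive. Hence $p_{N\setminus i}(\pi_{-i})>0$.

(ii), \emph{sufficiency.} We adapt the telescoping argument of CFH. Let $\rho$
satisfy \textbf{PI} and \textbf{PNG}; the operator that maps every game to the
null game is an example. The operator $r:=r^{p,\rho}$ satisfies \textbf{RES} and
\textbf{PNG}. With $h_N(S;\pi):=p_N(\pi)/\kappa_{n,s}$, we have
\begin{equation}\label{eq:tele}
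h_{N\setminus i}(S;\sigma)\,w^r_{-i}(S;\sigma)
=\sum_{\pi\in X_i(S;\sigma)}h_N(S;\pi)\,w(S;\pi).
\end{equation}
This is the definition of $r$ if $p_{N\setminus i}(\sigma)>0$. Otherwise, both
sides vanish by \textbf{HER}.

To check \textbf{PI}, let $S\in\sigma\in\Pi(N\setminus\{i,j\})$. Using
\eqref{eq:tele} twice,
\[
h_{N\setminus\{i,j\}}(S;\sigma)\,(w^r_{-i})^r_{-j}(S;\sigma)
=\sum_{\pi\ni S:\ (\pi_{-i})_{-j}=\sigma}h_N(S;\pi)\,w(S;\pi).
\]
The right-hand side is symmetric in $i$ and $j$, which settles the case where
$\sigma$ has positive probability. If $\sigma$ has probability zero, then by
\textbf{HER} so has every $\tau\in X_j(S;\sigma)\subseteq\Pi(N\setminus i)$.
Thus $w^r_{-i}$ and $w^\rho_{-i}$ agree at all these $(S;\tau)$, and
\textbf{RES} for $\rho$ gives
$(w^r_{-i})^r_{-j}(S;\sigma)=(w^\rho_{-i})^\rho_{-j}(S;\sigma)$. This is
symmetric in $i$ and $j$ as well.

Finally, iterate \eqref{eq:tele} until only the players in $S$ are left. Since
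$h_S(S;\{S\})=1$, this yields \eqref{eq:aux}. Hence $\Pot^r=\E_p$ by
Theorem~\ref{thm:dek}.

(iii) We have just seen that each $r^{p,\rho}$ has the required properties and
satisfies \eqref{eq:aux}. Conversely, if $r$ satisfies \textbf{PI},
\textbf{PNG}, and $\Pot^r=\E_p$, then \eqref{eq:op} says that $r=r^{p,r}$. If
$p_N$ is positive for all $N\ne\UU$, then $\rho$ is never used, so the operator
is unique. If $p_M(\sigma)=0$ for some $M\ne\UU$, pick $i\in\UU\setminus M$ and
$S\in\sigma$. Taking for $\rho$ the operator that returns null games, and then
$r^\star$, gives two operators that differ at $(S;\sigma)$ when $i$ is removed
from the game on $M\cup i$ with all worths equal to $1$.

\subsection{Proof of Proposition~\ref{pro:both}}\label{app:both}

Two operations preserve the equations in \textbf{GEN}. The first is deleting a
player, because $\kappa_{n,s}+\kappa_{n,s+1}=\kappa_{n-1,s}$. The second is
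adding a player $i$ by the rule \eqref{eq:crp}. Indeed, $S$ is then a block with
probability $\frac{n-s}n\kappa_{n-1,s}$ if $i\notin S$, with probability
$\frac{s-1}n\kappa_{n-1,s-1}$ if $i\in S$ and $s>1$, and with probability
$\frac1n$ if $S=\{i\}$. Each of these equals $\kappa_{n,s}$.

Fix a four-player set $M$. Let $q$ give each partition of $M$ of type $4$,
$3{+}1$, $2{+}2$, $2{+}1{+}1$, and $1{+}1{+}1{+}1$ the probability $\frac14$,
$\frac1{12}$, $\frac1{36}$, $\frac1{18}$, and $0$, respectively. This is an
endpoint of the four-player family in CFH. A given coalition of size $1,2,3,4$
is a block with probability $\frac14,\frac1{12},\frac1{12},\frac14$, as
\textbf{GEN} requires.

Setting $p_M:=q$ and $p_N:=p^\star_N$ for $N\ne M$ gives a random partition with
\textbf{GEN}. It violates \textbf{HER} at every five-player superset of $M$, so
it is not realizable.

For a realizable example, let $\pi|_M$ be the partition induced on $M$, and put
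\[
\tilde p_N(\pi):=p^\star_N(\pi)\,\frac{q(\pi|_M)}{p^\star_M(\pi|_M)}
\qquad\text{for }N\supseteq M.
\]
This is the result of starting from $q$ and adding the other players by
\eqref{eq:crp}. For any other $N$, let $\tilde p_N$ be the distribution induced
on $\Pi(N)$ by $\tilde p_{N\cup M}$. The random partition $\tilde p$ is
consistent, so it satisfies \textbf{HER}. It satisfies \textbf{GEN} by the first
paragraph, and $\tilde p_M=q$ is not positive.

\subsection{Proof of Theorem~\ref{thm:anon}}

(i) Let $\pi\in\Pi(N)$ have $k$ blocks, the largest of size $b$, so that
$b+k-1\le n$. Let $N'$ be a player set with $H_{n'}>n-1$, which implies
$n'\ge n$. By \textbf{GEN}, the expected number of blocks of size $s$ under
$p_{N'}$ is $\binom{n'}s\kappa_{n',s}=1/s$. The expected number of blocks of
size at least $b$ is therefore
\[
H_{n'}-H_{b-1}>(n-1)-(b-1)\ge k-1 .
\]
Hence some partition with positive probability has at least $k$ such blocks.
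Deleting players from it produces a partition with the same block sizes as
$\pi$. By \textbf{HER} and anonymity, $p_N(\pi)>0$. If $\UU$ is infinite, a
suitable $N'$ always exists. Otherwise, take $N'=\UU$.

(ii) The block sizes of $p^\star_\UU$ can be generated as the step lengths of a
chain that starts at $u$ and moves from $m$ to a uniform point of
$\{0,\dots,m-1\}$; see \citet{ABT03}. We keep the probability of each single
step, but make successive steps dependent so that the chain ends early.

\emph{Construction.} Put $\Lambda:=2L^3$, $I_u:=(0,\frac1u]$, and
$I_m:=(\frac1{m+1},\frac1m]$ for $1\le m<u$. Let $m_0:=u$ and let $m_1$ be
uniform on $\{0,\dots,u-1\}$. For $k\ge1$, as long as $m_k\ge1$, draw $y_k$
uniformly from $I_{m_{k-1}}$ and set
\[
x_k:=(m_k+1)y_k,\qquad
z_k:=\begin{cases}x_k+\frac1L\bmod 1,& m_k>\Lambda,\\
1-x_k,& m_k\le\Lambda,\end{cases}\qquad
m_{k+1}:=\lfloor m_kz_k\rfloor .
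\]
Here $x_k\in(0,1]$ and $z_k\in[0,1)$. The sequence therefore decreases strictly
and reaches $0$ after some number $K$ of steps. Put $m_k:=0$ for $k>K$.

\emph{Step probabilities.} We claim that for $0\le j<m\le u$, the step from $m$
to $j$ occurs with probability $|I_m|$, the length of $I_m$. This holds for
$m=u$. Let $m<u$ and assume it for all larger values. The intervals
$I_{m+1},\dots,I_u$ partition $(0,\frac1{m+1}]$. So $m$ is visited with
probability $\frac1{m+1}$, and given a visit, the number $y$ drawn at $m$ is
uniform on $(0,\frac1{m+1}]$. Then $x$ and $z$ are uniform on the unit interval,
and the step to $j$ has probability $\frac1{m(m+1)}=|I_m|$.

The expected number of steps of length $s$ is thus $\sum_{m=s}^u|I_m|=1/s$.
Choose a partition of $\UU$ uniformly among those whose block sizes are the step
lengths, and call its distribution $p_\UU$. By symmetry, a coalition of size $s$
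is a block with probability $\frac1s/\binom us=\kappa_{u,s}$. Let $p_N$ be the
distribution induced on $\Pi(N)$. Then $p$ is anonymous and consistent, and it
satisfies \textbf{GEN} by the first paragraph of the preceding proof. Hence it
is realizable. It remains to show that $K\le L+3\log_2L+4$ always, for then the
partition of a larger player set into singletons has probability zero.

\emph{Bounding $K$.} Let $k\ge1$ and $m_{k+1}\ge1$. Since $m_k<u$, we have
$y_{k+1}\in(\frac1{m_k+1},\frac1{m_k}]$. So both $z_k$ and $x_{k+1}$ lie in
$[\frac{m_{k+1}}{m_k},\frac{m_{k+1}+1}{m_k}]$, and
\begin{equation}\label{eq:xz}
|x_{k+1}-z_k|\le\frac1{m_k},\qquad x_{k+1}\ge\frac{m_{k+1}}{m_k}.
\end{equation}
Suppose that $m_{L+1}>\Lambda$. By \eqref{eq:xz}, for $1\le k\le L$, the point
$z_k$ is within distance $L/\Lambda\le1/L$ of $z_1+\frac{k-1}L$ on the circle
$\mathbb R/\mathbb Z$. Exactly one of these $L$ equally spaced points lies in
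each interval $[\frac{h-1}L,\frac hL)$, $h=1,\dots,L$. For $2\le h\le L-1$, the
corresponding $z_k$ is at most $\frac{h+1}L$. With $L!\le eL^{L+1/2}e^{-L}$, we
get
\[
\prod_{k=1}^Lz_k\le\prod_{h=2}^{L-1}\frac{h+1}L
=\frac{L^2}2\cdot\frac{L!}{L^L}\le\Lambda e^{-L}\le\frac\Lambda u .
\]
Then $m_{L+1}\le m_1\prod_{k=1}^Lz_k\le\Lambda$, a contradiction. Hence
$m_{L+1}\le\Lambda$. For $k\ge L+1$ with $m_{k+1}\ge1$, \eqref{eq:xz} now gives
\[
m_{k+2}\le m_{k+1}(1-x_{k+1})
\le m_{k+1}\Bigl(1-\frac{m_{k+1}}{m_k}\Bigr)\le\frac{m_k}4 .
\]
So $m_{L+1+2\ell}=0$ for $\ell=\lfloor\log_4\Lambda\rfloor+1$, and
$K\le L+3+\log_2\Lambda=L+3\log_2L+4$.

\subsection{Proof of Theorem~\ref{thm:main}}

(ii)$\Rightarrow$(i) A null player has the same marginal contributions as in the
null game. Applying \textbf{M} in both directions gives \textbf{WNP}.

(i)$\Rightarrow$(iii) By Theorem~\ref{thm:dek}, Lemma~\ref{lem:null} applies to
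$w\mapsto v^r_w$ on every $N$. Hence $v^r_w=\bar v_w+v^r_{\zero}$, which gives
\eqref{eq:main}. Now Lemma~\ref{lem:op} applies with $p=p^\star$. Dividing
\eqref{eq:op} by $p^\star_{N\setminus i}(\sigma)>0$ yields (iii).

(iii)$\Rightarrow$(ii) Since $r^\star$ is linear, induction on $|T|$ gives
$w^r_{-T}=w^{r^\star}_{-T}+(\zero^N)^r_{-T}$. By \eqref{eq:aux} for $p^\star$,
we get $v^r_w=\bar v_w+v^r_{\zero}$ and hence \eqref{eq:main}. As $\E_{p^\star}$
vanishes on zero-sum games and $\MPW$ is monotonic, (ii) follows.

\subsection{Proof of Corollary~\ref{cor:main}}

(i) The property \textbf{NP} implies \textbf{WNP} and $\Sh^r(\zero^N)=0$. So
\textbf{ZS} and \textbf{NP} give $\Sh^r=\MPW$ by \eqref{eq:main}. Conversely,
let $\Sh^r=\MPW$. Then \textbf{NP} holds, and the TU game
$d_w:=v^r_w-\bar v_w-v^r_{\zero}$ has Shapley value zero for every $w$. If $w$
is zero except for the worths $w(S;\cdot)$, then $d_w$ vanishes outside $S$ by
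locality. For $i\in S$, we get $0=\Sh_i(d_w)=\kappa_{n,s}d_w(S)$. By locality
again, $d_w(S)=0$ for all $w$. Hence
$\Pot^r(w)=\E_{p^\star}(w)+\Pot^r(\zero^N)$, which implies \textbf{ZS}.

(ii) The operator $r^\star$ has the stated properties. Conversely, under
\textbf{PNG}, statement (iii) of Theorem~\ref{thm:main} reads $r=r^\star$.

(iii) The identity $\Pot^r=\E_p$ implies \textbf{ZS} and $\Pot^r(\zero^N)=0$. So
\eqref{eq:main} gives $\E_p=\E_{p^\star}$, and Dirac games give $p=p^\star$.

\subsection{Proof of Theorem~\ref{thm:ext}}

The operator $r^\star$ satisfies \textbf{PI} and \textbf{ZS} by
Theorem~\ref{thm:class}, and \textbf{EXT} because its weights sum to one.
Conversely, let $r$ have the three properties. Then \textbf{PNG} holds, so
$v^r_{\zero}=0$. We show $v^r_w=\bar v_w$ by induction on $n$.
Lemma~\ref{lem:op} with $p=p^\star$ then gives $r=r^\star$.

The claim is trivial for $n=1$. Let $n\ge2$, $i\in N$,
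$S\in\sigma\in\Pi(N\setminus i)$, and
$w:=t\sum_{\pi\in X_i(S;\sigma)}\delta_{S,\pi}$. On the worths that determine
$w^r_{-i}(S;\sigma)$, the game $w$ agrees with the TU game in which every
nonempty coalition has worth $t$. On the worths that determine any other entry
of $w^r_{-i}$, it agrees with the null game. By \textbf{RES} and \textbf{EXT},
$w^r_{-i}=t\delta_{S,\sigma}$. Lemma~\ref{lem:sep}(i), \eqref{eq:down}, the
induction hypothesis, and \eqref{eq:crp} now give
\begin{equation}\label{eq:ext}
\sum_{\pi\in X_i(S;\sigma)}g_{S,\pi}(t)=\kappa_{n,s}v^r_w(S)
=\frac{n-s}n\,p^\star_{N\setminus i}(\sigma)\,t
=\sum_{\pi\in X_i(S;\sigma)}p^\star_N(\pi)\,t .
\end{equation}

\emph{All partitions are regular.} Let $\emptyset\ne S\subsetneq N$,
$i\in N\setminus S$, and $T:=N\setminus(S\cup i)$. If $T=\emptyset$, then
\eqref{eq:ext} with $\sigma=\{S\}$ shows that $g_{S,\{S,N\setminus S\}}$ is
linear. Otherwise, \eqref{eq:ext} with $\sigma=\{S,T\}$ shows that
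$g_{S,\{S,N\setminus S\}}+a_{\{S,T,\{i\}\}}$ is linear. In both cases,
$g_{S,\{S,N\setminus S\}}$ is additive, and Lemma~\ref{lem:sep}(ii) applies.

\emph{Identifying the functions.} Fix $t$ and put
$e(\pi):=a_\pi(t)-p^\star_N(\pi)t$. For given $i$ and $\sigma$, let
$Z:=\sum_{B\in\sigma\cup\{\emptyset\}}e(\sigma_{+i\leadsto B})$. By
\eqref{eq:ext}, $Z-e(\sigma_{+i\leadsto S})=0$ for each $S\in\sigma$. Hence
\begin{equation}\label{eq:e}
e(\sigma_{+i\leadsto S})=Z\quad\text{for all }S\in\sigma,\qquad
e(\sigma_{+i\leadsto\emptyset})=(1-|\sigma|)Z .
\end{equation}
We show $e(\pi)=0$ by induction on $|\pi|$, starting from $e(\{N\})=0$. Let
$|\pi|=k+1\ge2$. By the first part of \eqref{eq:e}, moving a player from a block
with at least two members to another block does not change $e$. We may therefore
assume that $\pi$ has a singleton block, say $\pi=\sigma_{+i\leadsto\emptyset}$
with $|\sigma|=k$. For $S\in\sigma$, \eqref{eq:e} gives
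$e(\pi)=(1-k)\,e(\sigma_{+i\leadsto S})$. This is zero because
$\sigma_{+i\leadsto S}$ has $k$ blocks. Thus $a_\pi(t)=p^\star_N(\pi)t$ for all
$\pi$, and $v^r_w=\bar v_w$ for all games $w$ on $N$.

\subsection{Proof of Proposition~\ref{pro:indep}}

Note that $\MPW_i(\delta_{S,\pi})=p^\star_N(\pi)$ for $i\in S$. The construction
of $\tilde p$ in the proof of Proposition~\ref{pro:both} also works for
$|\UU|=4$. Let $p:=\frac12(\tilde p+p^\star)$. This random partition is positive
and consistent, satisfies \textbf{GEN}, and differs from $p^\star$.

(i) Let $w^r_{-i}(S;\sigma):=\min_{\pi\in X_i(S;\sigma)}w(S;\pi)$. This operator
satisfies \textbf{RES}, \textbf{PI}, and \textbf{EXT}, and
$v^r_w(S)=\min_{\pi\ni S}w(S;\pi)$. A null player of $w$ is null in $v^r_w$,
which gives \textbf{NP}. Since $v^r_w\le\bar v_w$, we have
$\Pot^r(w)\le\E_{p^\star}(w)\le\max_\pi A_w(\pi)$. For $s\le n-2$, we have
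$\Sh^r(\delta_{S,\pi})=0$, so $\Sh^r\ne\MPW$.

(ii) Take $r=r^p$. By \eqref{eq:aux}, $\Sh^r_i(\delta_{S,\pi})=p_N(\pi)$ for
$i\in S$.

(iii) Fix $\emptyset\ne S\subsetneq N$. Form a bipartite graph whose left
vertices are the $\pi\in\Pi(N)$ with $S\in\pi$, and whose right vertices are the
pairs $(i,\sigma)$ with $i\in N\setminus S$ and
$S\in\sigma\in\Pi(N\setminus i)$. Join $\pi$ to $(i,\pi_{-i})$ for each
$i\in N\setminus S$. The graph is connected, since the players outside $S$ can
be made singletons one at a time. Assign the demand $np_N(\pi)$ to $\pi$ and the
demand $p_{N\setminus i}(\sigma)$ to $(i,\sigma)$. By \textbf{GEN}, the totals
on the two sides are $n\kappa_{n,s}$ and $(n-s)\kappa_{n-1,s}$, which are equal.
Hence there are real edge weights $\alpha_{S,\pi,i}$ that sum to the demand at
every vertex: choose them on a spanning tree, working inward from the leaves.
Define
\[
w^r_{-i}(S;\sigma):=\sum_{\pi\in X_i(S;\sigma)}
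\frac{\alpha_{S,\pi,i}}{p_{N\setminus i}(\sigma)}\,w(S;\pi).
\]
The coefficients sum to one, so \textbf{EXT} holds. The demands on the left and
$p_N(\{N\})=1/n$ give $\sum_i\E_p(w^r_{-i})=n\E_p(w)-w(N)$, so $\Pot^r=\E_p$. If
$i$ is null, then $A_w(\pi)=A_{w^r_{-i}}(\pi_{-i})$ for all $\pi$, and the
consistency of $p$ gives \textbf{NP}. Again, $\Sh^r_i(\delta_{S,\pi})=p_N(\pi)$
for $i\in S$.

(iv) Fix two players $1,2\in\UU$. For $N\supseteq\{1,2\}$ with $n\ge3$, let
$d^N$ be the TU game with $d^N(\{1\})=1$, $d^N(\{2\})=-1$, and all other worths
zero. Then $\Pot(d^N)=0$ and $\Sh_1(d^N)=1/(n-1)$. Put $v_w:=\bar v_w+d^N$ if
$w$ is a game on such an $N$ that is not a TU game and has no null player. An
example is $\delta_{\{1\},\pi}$, where $\pi$ consists of singletons. Put
$v_w:=\bar v_w$ for all other games, and define $w^r_{-i}:=(v_w)_{-i}$. Since
$v_v=v$ for TU games $v$, this operator satisfies \textbf{EXT} and \textbf{PI}.
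Moreover, $\Pot^r(w)=\Pot(v_w)=\E_{p^\star}(w)$ and $\Sh^r(w)=\Sh(v_w)$. So
$\Sh^r$ agrees with $\MPW$ on games with a null player, but not on all games.

(v) Let $M=\{1,2,3\}\subseteq\UU$, and let $f_M$ be a TU game on $M$ with
$f_M(M)=0$ and $\Pot(f_M)=0$. Put $f_N:=\zero^N$ for $N\ne M$, and define
\[
w^r_{-i}:=(w+f_N)^{r^\star}_{-i}-f_{N\setminus i}.
\]
This operator satisfies \textbf{RES}. The intermediate terms cancel when several
players are removed, so it satisfies \textbf{PI}, and $v^r_w=\bar v_w+f_N$.
Hence $\Pot^r=\E_{p^\star}$ and $\Sh^r(w)=\MPW(w)+\Sh(f_N)$, which is monotonic.
The choice $f_M=d^M$ proves (v). For the last claim, let $f_M$ give worth $1$ to
singletons and $-2$ to pairs. Then $\Pot(f_M)=0$ and $\Sh(f_M)=0$, while
$(\zero^M)^r_{-i}=(f_M)_{-i}$ is not the null game.

\end{document}
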